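\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
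\newcommand{\fm}{\mathfrak{m}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}

\title{The K-theoretic DT/PT vertex correspondence via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

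\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Kuhn, Liu and Thimm relating
  the equivariant K-theoretic DT and PT vertices with three arbitrary
  legs. Both vertices are specializations of one explicit sum over
  tuples of plane partitions: the first at the generators and
  relations of a monomial ideal, the second at their duals. The
  correspondence becomes an identity of rational functions, which
  follows by induction from a comparison of residues. No moduli
  stacks, master spaces or almost-perfect obstruction theories are
  needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{DT and PT vertices}

\subsubsection{}

Let $\sT \coloneqq (\bC^\times)^3$ act on
$R \coloneqq \bC[x_1,x_2,x_3]$ so that $x_k$ has weight $t_k$, and put
$\kappa \coloneqq t_1t_2t_3$. Compactify $\bC^3 = \Spec R$ to
$\bar X \coloneqq (\bP^1)^3$, with boundary
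$D = D_1 \cup D_2 \cup D_3$ where $D_k \coloneqq \{x_k = \infty\}$.
Three integer partitions $\lambda, \mu, \nu$ determine monomial
subschemes $Y_k \subset D_k$, supported at the points $p_k$ where the
coordinate axes reach $D$.

A {\it pair} is a complex
$I = [\cO_{\bar X} \xrightarrow{\sigma} \cF]$ with $\dim \cF \le 1$.
It is a Donaldson--Thomas (DT) pair if $\sigma$ is surjective. It is a
Pandharipande--Thomas (PT) pair if $\coker \sigma$ has finite length
and $\cF$ has no non-zero subsheaf of finite length.

\subsubsection{}

\begin{definition}[{\cite[\S 1.2]{KLT23}}] \label{def:vertex}
  For $M \in \{\DT, \PT\}$, write $M_n$ for the moduli scheme of
  $M$-pairs with $\chi(\cF) = n$ such that, for each $k$, we have
  $\Tor_1(\cF, \cO_{D_k}) = 0$ and the pair restricts on $D_k$ to
  $[\cO_{D_k} \twoheadrightarrow \cO_{Y_k}]$. It has a perfect
  obstruction theory with virtual tangent space
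  $-\chi(I, I(-D))$, where
  $\chi(-,-) \coloneqq \sum_i (-1)^i \Ext^i_{\bar X}(-,-)$. The {\it
    K-theoretic vertex} is
  \[ \sV^{M,K}_{\lambda,\mu,\nu} \coloneqq \sum_{n \in \bZ} Q^n \chi(M_n, \hat\cO^\vir), \qquad \hat\cO^\vir \coloneqq \cO^\vir \otimes \cK_\vir^{1/2}, \]
  with Euler characteristics defined by $\sT$-localization.
\end{definition}

\subsection{The main theorem}

\subsubsection{}

\begin{theorem}[Kuhn--Liu--Thimm] \label{thm:dt-pt}
  For all partitions $\lambda, \mu, \nu$,
  \[ \sV^{\DT,K}_{\lambda,\mu,\nu} = \sV^{\PT,K}_{\lambda,\mu,\nu} \, \sV^{\DT,K}_{\emptyset,\emptyset,\emptyset}. \]
\end{theorem}

Our purpose is to give a simpler proof, with no restriction on the
legs or on the equivariant parameters.

\subsubsection{}

The statement was conjectured in cohomology by Pandharipande and
Thomas \cite{PT09}, and in K-theory by Nekrasov and Okounkov
\cite{NO16}. The two proofs in \cite{KLT23} cross a wall in a stack of
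complexes. Each needs flag-framed auxiliary stacks and master spaces,
properness arguments for these, and a construction of symmetric
almost-perfect obstruction theories with a localization formula. This
machinery has since been developed into general wall-crossing theories
\cite{KLT25, BKLT26}. Other methods cover special cases, such as the
Calabi--Yau limit \cite{JWY21} and local curves \cite{Mon26}.

\subsection{Strategy and tools}

\subsubsection{}
\label{sec:notation}

We identify representations of tori with their characters. For a
weight $w$ let $\hat\se(w) \coloneqq w^{1/2} - w^{-1/2}$, and extend
$\hat\se$ to virtual characters by turning sums into products. Thus
$1/\hat\se(W)$ is defined when the constant term of $W$ is $\le 0$,
and it vanishes when that term is negative. Put
$P \coloneqq (1-t_1)(1-t_2)(1-t_3)$ and
\[ W^\dagger \coloneqq \kappa W^\vee, \qquad \cT(E, V) \coloneqq E^\vee V - \kappa^{-1} E V^\vee - P^\vee V^\vee V. \]
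A {\it plane partition} $\pi$ is the character of a quotient of $R$ by
a monomial ideal of finite colength. We write $|V|$ for $\dim V$.

\begin{definition}
  Let $\sG \coloneqq \sT \times (\bC^\times)^{r+s}$, with additional
  coordinates $b_1, \ldots, b_r, a_1, \ldots, a_s$. Call
  $B = \sum_i b_i$ and $A = \sum_j a_j$ the {\it generic pair} of
  ranks $(r,s)$, and set
  \begin{equation} \label{eq:Z}
    \sZ(B|A) = \sum_{n \ge 0} Q^n \sZ_n(B|A) \coloneqq \sum_{V = b_1\pi_1 + \cdots + b_r\pi_r} \frac{Q^{|V|}}{\hat\se(\cT(B - A, V))},
  \end{equation}
  where $\pi_1, \ldots, \pi_r$ run over plane partitions.
\end{definition}

The summands make sense by Lemma~\ref{lem:no-constant}.

\subsubsection{}

\begin{theorem}[Duality] \label{thm:duality}
  For the generic pair of ranks $(s+1, s)$,
  \[ \sZ(B|A) = \sZ(A^\dagger|B^\dagger) \, \sZ(1|0). \]
\end{theorem}

Theorem~\ref{thm:dt-pt} is a specialization of this identity. The
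ideal of the union of the three legs has a minimal resolution
$A \otimes R \hookrightarrow B \otimes R$. In \S\ref{sec:setup} we
show that, for this $A$ and $B$, the DT and PT vertices are $\sZ(B|A)$
and $\sZ(A^\dagger|B^\dagger)$ times a common factor. The tool is
Proposition~\ref{prop:specialization}, which evaluates $\sZ(B|A)$ on
the Quot scheme of a module with generators $B$ and relations $A$.

We prove Theorem~\ref{thm:duality} in \S\ref{sec:residues}. The poles
of both sides in the variables $a_j$ are simple, and are indexed by
cuboids. Removing a cuboid from a plane partition trades one generator
and one relation for three of each. By
Proposition~\ref{prop:specialization} again, each residue of the
identity is therefore an instance of the same identity, of higher rank
but of lower order in $Q$. Induction removes all the poles, and it
remains to compute a limit.

\subsubsection{}

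Beyond standard commutative algebra and the basic properties of
virtual structure sheaves, we quote two general results, both stated
in \S\ref{sec:localization}. One is Thomason's localization theorem on
smooth varieties. The other is Thomas' theorem that a virtual
structure sheaf is determined by the K-theory class of the obstruction
theory, which is also used in \cite{KLT23}. From \cite{KLT23} itself
we take only Definition~\ref{def:vertex}.

\subsubsection{}

The closest earlier work is that of Kimura and Noshita \cite{KN25}.
They use Jeffrey--Kirwan residues to extract both vertices from a
single framed-quiver integrand, and check higher-rank correspondences
at low orders. Theorem~\ref{thm:duality} can be read as comparing the
two residue prescriptions for such an integrand with generic framing
weights. It is a plane-partition analogue of Kajihara's transformation
\cite{Kaj04}, which was interpreted as a wall-crossing formula in
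\cite{OS24}; see \cite{AKL26} for a related identity on $\bC^2$.

Several ingredients are borrowed. The description of PT fixed points
by submodules comes from \cite[\S 2]{PT09}. Versions of DT/PT
comparing Quot schemes of a sheaf and of its $\mathcal{E}xt^1$, for
Euler characteristics or Behrend-weighted ones, appear in \cite{GK17,
  BR21}, and we use the critical-locus presentation of \cite{BR21}.
The limits in \S\ref{sec:limits} are those of the rigidity arguments
of \cite{NO16}. The independence of $\sZ(B|0)$ from the $b_i$, and its
factorization, are due to Fasola--Monavari--Ricolfi \cite{FMR21} and
to Arbesfeld--Kononov; our induction reproves them along the way.
Finally, the residue formula is modeled on Zamolodchikov's recursion
\cite{Zam84} in its instanton form \cite{Pog09}, where rectangles play
the role of our cuboids.

\section{Quot schemes and plane partitions}

\subsection{Localization}
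\label{sec:localization}

\subsubsection{}
\label{sec:thomason}

We use K-theory with rational coefficients, and adjoin square roots of
weights as needed. For a vector bundle $\cE$, let
$\se(\cE) \coloneqq \sum_i (-1)^i \wedge^i \cE^\vee$. A rational
function on a torus $\sG$ is {\it regular along} a subtorus $\sS$ if
it has a denominator which is not identically zero on $\sS$.

Let $\sG$ act on a smooth quasi-projective variety $N$, and let
$\iota\colon N^\sS \hookrightarrow N$ have normal bundle $\cN$.
Thomason's theorem \cite[\S\S 2--3]{Tho92} says that, after inverting
the elements of $K_\sG(\pt)$ which are non-zero on $\sS$, the class
$\se(\cN)$ is invertible and $\iota_*$ is an isomorphism with inverse
$\iota^*(-)/\se(\cN)$. Suppose $N^\sS$ is projective. Then the Euler
characteristic of $\cF \in K_\sG(N)$, defined by $\sG$-localization,
satisfies
\begin{equation} \label{eq:thomason}
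  \chi(N, \cF) = \chi\big(N^\sS, \iota^*\cF / \se(\cN)\big).
\end{equation}
In particular it is regular along $\sS$, and its restriction to $\sS$
is the right hand side computed $\sS$-equivariantly.

\subsubsection{}

\begin{definition} \label{def:bracket}
  Let a torus $\sS$ act trivially on a projective scheme $F$. Let
  $\cT = \cT^\fix + \cT^\mov$ be a virtual $\sS$-equivariant bundle on
  $F$, such that $\cT^\fix$ is the virtual tangent class of some
  perfect obstruction theory on $F$. Set
  \[ \inner{F, \cT} \coloneqq \chi\bigg(F, \frac{\cO_F^\vir \otimes (\det \cT)^{-1/2}}{\se(\cT^\mov)}\bigg). \]
\end{definition}

By \cite{Tho22}, two perfect obstruction theories on a
quasi-projective scheme with the same K-theory class have the same
virtual structure sheaf. So $\inner{F, \cT}$ depends only on the
scheme $F$ and the class $\cT$. There is no choice of square root
either: for a non-equivariant line bundle $\cL$, we define
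$\cL^{1/2}$ by the binomial series in the nilpotent class $\cL - 1$,
and every actual square root of $\cL$ has this class. In this
notation, the coefficients of the vertex are by definition
\[ \chi(M_n, \hat\cO^\vir) = \inner{M_n^\sT, T^\vir}. \]

\subsubsection{}

If a virtual character $W$ has constant term $-k \le 0$, then
\begin{equation} \label{eq:twist}
  \inner{F, \cT + W} = \inner{F, \cT} / \hat\se(W),
\end{equation}
because adding a trivial summand $\cO^{\oplus k}$ to the obstructions
multiplies $\cO^\vir_F$ by $\se(\cO^{\oplus k})$. A perfect
obstruction theory on a reduced point is just a vector space of
obstructions. So in that case $\cT$ has constant term $\le 0$, and
\begin{equation} \label{eq:point}
  \inner{\pt, \cT} = 1/\hat\se(\cT).
\end{equation}

\subsection{The class \texorpdfstring{$\cT(E,V)$}{T(E,V)}}

\subsubsection{}

Using $P^\vee = -\kappa^{-1} P$, one checks by expanding that
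\begin{align}
  \cT(E, V_0 + V') &= \cT(E, V_0) + \cT(E - PV_0, V'), \label{eq:cocycle} \\
  \cT(B - A, V) &= \cT(A^\dagger - B^\dagger, V^\vee), \label{eq:dual} \\
  \cT(B - A, V) &= \cU - \kappa^{-1} \cU^\vee, \label{eq:half}
\end{align}
where
\[ \cU \coloneqq B^\vee V + (t_1^{-1} + t_2^{-1} + t_3^{-1} - 1) V^\vee V + \kappa^{-1} A V^\vee. \]
By \eqref{eq:half}, the only square root occurring in \eqref{eq:Z} is
$\kappa^{1/2}$. Also $\cT(wE, wV) = \cT(E, V)$ for any weight $w$, so
\begin{equation} \label{eq:scaling}
  \sZ(wB|wA) = \sZ(B|A).
\end{equation}

\subsubsection{}

\begin{lemma}[{cf. \cite[\S 4]{MNOP06}}] \label{lem:no-constant}
  The characters $\cT(B - A, V)$ in \eqref{eq:Z} have no constant term.
\end{lemma}

\begin{proof}
  The part not involving the $a_j$ or $b_i$ is $\sum_i \cT(1, \pi_i)$.
  By \eqref{eq:cocycle}, adding a box $v$ to a plane partition
  $\pi = R/J$ changes $\cT(1, \pi)$ by $\cT(E, v)$, where
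  $E = 1 - P\pi = PJ$. The constant term of $\cT(E, v)$ is
  $E_v - E_{\kappa v} - 1$, where subscripts denote coefficients. Now
  $E_v = 1$ since $v$ is a minimal generator of $J$. And
  $E_{\kappa v} = (1-1)^3 = 0$, since all eight monomials between $v$
  and $\kappa v$ lie in $J$. Induct on $|\pi|$.
\end{proof}

\subsection{Specialization}

\subsubsection{}
\label{sec:non-resonant}

Let $\sS$ be a torus with a surjection onto $\sT$, and let $B, A$ be
representations of $\sS$ of dimensions $r, s$. Listing their weights
gives a homomorphism $\sS \to \sG$. If the coefficients of
\eqref{eq:Z} are regular along its image, we say that $\sZ(B|A)$ {\it
  is defined}, and use this notation for the pullback to $\sS$.

\begin{definition}
  The pair $(B, A)$ is {\it non-resonant} if no weight of $A$ equals
  $b \, t_1^{m_1} t_2^{m_2} t_3^{m_3}$ with $b$ a weight of $B$ and
  $m_1, m_2, m_3 \ge 1$.
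\end{definition}

Generic pairs are non-resonant, and $(B, A)$ is non-resonant if and
only if $(A^\dagger, B^\dagger)$ is.

\subsubsection{}
\label{sec:multiplicity-free}

For a finitely generated $\sS$-equivariant $R$-module $L$, let
$\Quot(L, n)$ be the scheme of its quotients of length $n$, and let
$\cV$ be the tautological bundle of rank $n$. A family in the fixed
subscheme $\Quot(L, n)^\sS$ gives a locally free quotient of each
weight space of $L$. Suppose $L$ is {\it multiplicity-free}, meaning
that its weight spaces have dimension $\le 1$. Then such a family is
locally constant, so $\Quot(L, n)^\sS$ consists of reduced points.

\subsubsection{}

\begin{proposition} \label{prop:specialization}
  Let $(B, A)$ be non-resonant. Then $\sZ(B|A)$ is defined, and for
  every $\sS$-equivariant homomorphism
  $\phi\colon A \otimes R \to B \otimes R$,
  \begin{equation} \label{eq:specialization}
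    \sZ_n(B|A) = \inner*{\Quot(\coker \phi, n)^\sS, \; \cT(B - A, \cV)}.
  \end{equation}
\end{proposition}

It is part of the claim that Definition~\ref{def:bracket} applies to
the right hand side. The map $\phi$ need not be injective.

\subsubsection{}

\begin{proof}
  Let $N$ be the variety of $n$-dimensional quotient modules of
  $B \otimes \bC\inner{x_1, x_2, x_3}$ over the free algebra. It is
  the quotient, by a free action of $\GL(n)$, of the open set of
  \[ (X_1, X_2, X_3, f) \in \End(\bC^n)^{\oplus 3} \oplus \Hom(B, \bC^n) \]
  for which the image of $f$ generates $\bC^n$ under the $X_k$. So $N$
  is smooth and quasi-projective. The torus $\sG$ acts on $N$ and on
  its tautological bundle $\cV$, and
  \[ T_N = B^\vee \cV + (t_1^{-1} + t_2^{-1} + t_3^{-1} - 1) \cV^\vee \cV. \]
  Let $\tilde N$ be the total space of $\kappa^{-1} A \otimes \cV^\vee$
  over $N$. On $N$, and by pullback on $\tilde N$, consider the bundle
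  \[ \cE \coloneqq \kappa^{-1} \Omega_N \oplus (A^\vee \otimes \cV). \]
  By \eqref{eq:half}, $\cT \coloneqq \cT(B - A, \cV)$ equals
  $T_{\tilde N} - \cE$, and $(\det \cT)^{-1/2}$ is the canonical
  bundle of $\tilde N$ times a power of $\kappa^{1/2}$. Everything so
  far is $\sG$-equivariant and independent of $\phi$.

  The bundle $\cE$ has an $\sS$-invariant section on $N$ with zero
  scheme $\Quot(\coker \phi, n)$. Its first component is
  $d\tr(X_1[X_2, X_3])$. The partial derivatives of this trace are the
  entries of the commutators $[X_k, X_l]$, so they cut out
  $\Quot(B \otimes R, n)$. Its second component is the composite
  $A \to B \otimes \bC\inner{x_1,x_2,x_3} \to \cV$, where the first
  arrow is any equivariant lift of $\phi|_A$.

  Next we examine fixed loci. At a point of $N^\sS$, each weight of
  $\cV$ is a weight of $B$ times a monomial in $t_1, t_2, t_3$. By
  non-resonance, $\kappa^{-1} A \otimes \cV^\vee$ has no fixed part
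  there, so $\tilde N^\sS = N^\sS$. At such a point, a word of length
  $n$ in the $X_k$ carries a weight vector through $n+1$ distinct
  weights, and hence acts by zero. Thus $N^\sS$ is closed in the locus
  of quotient modules of the finite-dimensional space
  $B \otimes \bC\inner{x_1,x_2,x_3}/(x_1,x_2,x_3)^n$. That locus is
  closed in a Grassmannian, so $N^\sS$ is projective.

  By \S\ref{sec:thomason}, the rational function
  \[ \Xi \coloneqq \chi\big(\tilde N, \se(\cE) \otimes (\det \cT)^{-1/2}\big) \]
  on $\sG$ is therefore regular along the image of $\sS$, and
  \[ \Xi\big|_\sS = \chi\bigg(N^\sS, \frac{\se(\cE^\fix) \otimes (\det \cT)^{-1/2}}{\se(\cT^\mov)}\bigg). \]
  On the smooth variety $N^\sS$, our section takes values in
  $\cE^\fix$ and cuts out $F \coloneqq \Quot(\coker \phi, n)^\sS$. This
  gives $F$ a perfect obstruction theory of class
  $T_{N^\sS} - \cE^\fix = \cT^\fix$, whose virtual structure sheaf
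  pushes forward to the Koszul class $\se(\cE^\fix)$. By the
  projection formula,
  \[ \Xi\big|_\sS = \inner{F, \cT}. \]

  It remains to identify $\Xi$. Apply the last formula to the generic
  pair, with $\sS = \sG$ and $\phi = 0$. The module $B \otimes R$ is
  then multiplicity-free, and its invariant quotients are the
  $\sum_i b_i \pi_i$. By \S\ref{sec:multiplicity-free} and
  \eqref{eq:point}, $\Xi$ is the coefficient of $Q^n$ in \eqref{eq:Z}.
\end{proof}

\section{The DT/PT setup}
\label{sec:setup}

\subsection{The minimal curve}

\subsubsection{}

Fix $\lambda, \mu, \nu$. Let $C \subset \bar X$ be the
scheme-theoretic union of the legs $Y_k \times \bP^1$, and let
$n_0 \coloneqq \chi(\cO_C)$. On $\bC^3$, the legs have monomial ideals
$J_k$, and $C$ has ideal $J \coloneqq J_1 \cap J_2 \cap J_3$. The legs
are disjoint away from the origin, so
\[ R/J \subset \tilde R \coloneqq \Gamma(\bC^3 \setminus 0, \cO_C) = \bigoplus_{k=1}^3 (R/J_k)[x_k^{-1}]. \]
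In particular $R/J$ has no torsion at
$\fm \coloneqq (x_1, x_2, x_3)$. By the Auslander--Buchsbaum formula,
the minimal $\sT$-equivariant free resolution of $J$ has the form
\begin{equation} \label{eq:resolution}
  0 \to A \otimes R \xrightarrow{\phi} B \otimes R \to J \to 0, \qquad \dim B = \dim A + 1.
\end{equation}
Throughout \S\ref{sec:setup}, $A$ and $B$ denote these representations
of $\sT$. Let
$\phi^\dagger\colon B^\dagger \otimes R \to A^\dagger \otimes R$ be
the transpose of $\phi$, twisted by $\kappa$.

\subsubsection{}

\begin{lemma} \label{lem:non-resonant}
  The pair $(B, A)$ is non-resonant.
\end{lemma}

\begin{proof}
  Otherwise $A$ has a weight $\kappa v$, where $v$ is the weight of a
  monomial in $J$. By minimality $A = \Tor_1(J, \bC)$, which is
  computed by the Koszul complex
  $J \otimes \wedge^\bullet(t_1 + t_2 + t_3)$. All monomials between
  $v$ and $\kappa v$ lie in $J$, so in weight $\kappa v$ this complex
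  agrees with the Koszul complex of $R$. The latter is exact in every
  non-trivial weight, a contradiction.
\end{proof}

\subsection{Fixed loci}

\subsubsection{}

\begin{lemma} \label{lem:away-from-origin}
  Any family of pairs in $M_n^\sT$ agrees, away from the origin, with
  the constant family $[\cO_{\bar X} \twoheadrightarrow \cO_C]$.
\end{lemma}

\begin{proof}
  First take a single fixed pair. The support of $\cF$ is invariant,
  has dimension $\le 1$, and meets $D$ only in the points $p_k$. So it
  lies in the closure of the three axes. Consider the chart
  $\Spec \bC[x_1^{-1}, x_2, x_3]$ centered at $p_1$. Here
  $\coker \sigma$ is supported at $p_1$ and restricts to zero on
  $D_1$, so it vanishes. Thus $\cF$ is the quotient by a monomial
  ideal. The Tor condition says that $x_1^{-1}$ is a non-zero-divisor
  on $\cF$, so this ideal is generated by monomials in $x_2, x_3$. By
  restriction to $D_1$, it is the ideal of $Y_1 \times \bP^1$. The same
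  holds at $p_2$ and $p_3$.

  A family in $M_n^\sT$ is $\sT$-equivariant, being pulled back from
  the universal pair. On each toric chart other than $\bC^3$, its
  section is surjective because this holds on fibers. The coordinate
  ring of the chart is multiplicity-free, so the family is constant
  there, as in \S\ref{sec:multiplicity-free}.
\end{proof}

\subsubsection{}

\begin{proposition} \label{prop:fixed-loci}
  The fixed loci $M_n^\sT$ are empty for $n < n_0$, and for $n \ge 0$
  there are isomorphisms of schemes
  \[ \DT_{n_0+n}^\sT \cong \Quot(\coker \phi, n)^\sT, \qquad \PT_{n_0+n}^\sT \cong \Quot(\coker \phi^\dagger, n)^\sT. \]
  Under them, the universal pair has K-theory class
  $\cI_C - \cW \boxtimes \cO_0$, where $\cO_0$ is the skyscraper sheaf
  at the origin, $\cW = \cV$ for DT, and $\cW = \cV^\vee$ for PT.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:away-from-origin}, a fixed DT pair is a monomial
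  ideal $J' \subset R$ which agrees with $J$ away from the origin. As
  $R/J$ has no $\fm$-torsion, this means that $J' \subset J$ with
  finite colength. Both fixed schemes consist of reduced points, by
  the argument of \S\ref{sec:multiplicity-free}. So
  $J' \mapsto \cZ \coloneqq J/J'$ gives the first isomorphism.

  Now take a family of fixed PT pairs over an affine scheme
  $\Spec \Lambda$ of finite type. By Lemma~\ref{lem:away-from-origin},
  restriction to the complement of the origin is an equivariant map
  \[ \rho\colon \Gamma(\bC^3 \times \Spec \Lambda, \cF) \to \tilde R \otimes \Lambda \]
  sending $\sigma$ to $1$. The weight spaces on both sides are vector
  bundles on $\Spec \Lambda$, and $\rho$ is injective on fibers by
  purity. So $\rho$ is the inclusion of a subbundle in each weight.
  Its image contains $(R/J) \otimes \Lambda$, and is therefore the
  preimage of an invariant $R$-submodule
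  \[ \cZ \subset L \otimes \Lambda, \qquad L \coloneqq \tilde R / (R/J) = H^1_\fm(R/J), \]
  which is a subbundle of rank $\chi(\cF) - n_0$. Conversely, given
  such a $\cZ$, its preimage in $\tilde R \otimes \Lambda$ is flat with
  pure fibers. Gluing it to $\cO_C$ away from the origin gives a
  family of fixed PT pairs. These constructions are mutually inverse
  and commute with base change.

  Dualizing weight by weight, $\cZ \mapsto \cZ^\vee$ identifies
  $\PT^\sT_{n_0+n}$ with $\Quot(L^\vee, n)^\sT$, where $L^\vee$ is the
  graded dual. Since $H^i_\fm(R) = 0$ for $i < 3$, the resolution
  \eqref{eq:resolution} gives
  \[ L = H^2_\fm(J) = \ker\big(A \otimes H^3_\fm(R) \xrightarrow{\phi} B \otimes H^3_\fm(R)\big). \]
  The graded dual of
  $H^3_\fm(R) = (x_1x_2x_3)^{-1} \bC[x_1^{-1}, x_2^{-1}, x_3^{-1}]$ is
  $\kappa \otimes R$. Hence $L^\vee = \coker \phi^\dagger$.

  In both cases $\cF = \cO_C + \cZ$ in K-theory. Filter $\cZ$ by total
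  degree. The graded pieces are vector bundles on the base, killed by
  $\fm$, so $\cZ = \cW \boxtimes \cO_0$ in K-theory.
\end{proof}

\subsection{Enumerative invariants}

\subsubsection{}

\begin{proposition} \label{prop:vertices}
  Let $W_C \coloneqq -\chi(\cI_C, \cI_C(-D))$. Then
  \[ \sV^{\DT,K}_{\lambda,\mu,\nu} = \frac{Q^{n_0}}{\hat\se(W_C)} \, \sZ(B|A), \qquad \sV^{\PT,K}_{\lambda,\mu,\nu} = \frac{Q^{n_0}}{\hat\se(W_C)} \, \sZ(A^\dagger|B^\dagger). \]
\end{proposition}

\begin{proof}
  The line bundle $\cO(-D)$ is equivariantly trivial on $\bC^3$. From
  \eqref{eq:resolution} and the Koszul resolution of $\cO_0$,
  \[ \chi(\cI_C, \cO_0) = (B - A)^\vee, \qquad \chi(\cO_0, \cI_C) = -\kappa^{-1}(B - A), \qquad \chi(\cO_0, \cO_0) = P^\vee. \]
  Substituting $I = \cI_C - \cW \boxtimes \cO_0$ into
  $-\chi(I, I(-D))$, taken relative to the fixed locus, gives
  \[ T^\vir = W_C + \cT(B - A, \cW). \]
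  The second term is $\cT(B - A, \cV)$ for DT, and by \eqref{eq:dual}
  it is $\cT(A^\dagger - B^\dagger, \cV)$ for PT. The first term is
  the virtual tangent space at the reduced point $\DT^\sT_{n_0}$, so
  its constant term is $\le 0$ and \eqref{eq:twist} applies. By
  Lemma~\ref{lem:non-resonant} and Proposition~\ref{prop:fixed-loci},
  the two formulas are now Proposition~\ref{prop:specialization} for
  $\phi$ and for $\phi^\dagger$, with $\sS = \sT$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:dt-pt}, given Theorem~\ref{thm:duality}.]
  For empty legs we have $B = 1$, $A = 0$, $n_0 = 0$ and
  $W_C = -\chi(\cO_{\bar X}(-D)) = 0$. So
  $\sV^{\DT,K}_{\emptyset,\emptyset,\emptyset} = \sZ(1|0)$. For general
  legs, Lemma~\ref{lem:non-resonant} and
  Proposition~\ref{prop:specialization} allow us to specialize
  Theorem~\ref{thm:duality} to the pair in \eqref{eq:resolution}.
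  Multiply the result by $Q^{n_0}/\hat\se(W_C)$ and apply
  Proposition~\ref{prop:vertices}.
\end{proof}

\section{Duality via residues}
\label{sec:residues}

\subsection{Limits}
\label{sec:limits}

\subsubsection{}

From now on $(B, A)$ is the generic pair of ranks $(r, s)$. Put
$y \coloneqq -\kappa^{1/2}$ and
\[ \theta(w) \coloneqq \frac{1}{\hat\se(w - \kappa^{-1} w^{-1})} = y \, \frac{w - \kappa^{-1}}{w - 1}, \]
so that $\theta(\infty) = y$ and $\theta(0) = y^{-1}$. Since
\begin{equation} \label{eq:A-dependence}
  \cT(B - A, V) = \cT(B, V) + \kappa^{-1} A V^\vee - A^\vee V,
\end{equation}
the dependence of \eqref{eq:Z} on $A$ is explicit:
\begin{equation} \label{eq:product}
  \sZ(B|A) = \sum_V \frac{Q^{|V|}}{\hat\se(\cT(B, V))} \prod_{j=1}^s \prod_{v \in V} \theta\Big(\frac{a_j}{\kappa v}\Big),
\end{equation}
where $v$ runs over the weights of $V$. We write $\sZ(B|A; Q)$ when
the variable $Q$ needs to be shown.

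\subsubsection{}

\begin{lemma} \label{lem:limits}
  Let $z$ and $b$ be new variables. Coefficient by coefficient,
  \begin{align}
    \lim_{z^{\pm 1} \to \infty} \sZ(B|zA; Q) &= \sZ(B|0; y^{\pm s} Q), \label{eq:limit-A} \\
    \lim_{b \to 0} \sZ(B + b|0; Q) &= \sZ(B|0; yQ) \, \sZ(1|0; y^{-r} Q). \label{eq:limit-B}
  \end{align}
\end{lemma}

\begin{proof}
  The first formula is immediate from \eqref{eq:product}. For the
  second, consider the summand indexed by $V + b\pi$. By
  \eqref{eq:half}, it is the product of the summands for $V$ and for
  $\pi$ with the factors $\theta(w)$, taken with signed multiplicity
  over the weights $w$ of
  \[ b^{-1} V + b B^\vee \pi + (t_1^{-1} + t_2^{-1} + t_3^{-1} - 1)(b V^\vee \pi + b^{-1} \pi^\vee V). \]
  As $b \to 0$, the first term contributes $y^{|V|}$ and the second
  $y^{-r|\pi|}$. The two halves of the third have equal rank and
  contribute inverse powers of $y$.
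\end{proof}

\subsection{Residue formula}

\subsubsection{}
\label{sec:residue-setup}

Fix a weight $b$ of $B$, a weight $a$ of $A$, and integers
$m_1, m_2, m_3 \ge 1$. Set
\[ u_k \coloneqq t_k^{m_k}, \qquad d \coloneqq m_1m_2m_3, \qquad h \coloneqq \frac{a}{b \, u_1u_2u_3}. \]
Let $\sH \subset \sG$ be the subtorus $h = 1$. The coordinates of
$\sG$ other than $a$ are coordinates on $\sH$. For a function $f$ with
at most a simple pole along $\sH$, let
$\Res_\sH f \coloneqq ((1 - h^{-1}) f)|_\sH$. Define representations of
$\sH$ by
\[ B' \coloneqq B - b + b(u_1 + u_2 + u_3), \qquad A' \coloneqq A - a + a(u_1^{-1} + u_2^{-1} + u_3^{-1}). \]
The pair $(B', A')$ is non-resonant. Indeed, the only ratios of a
weight of $A'$ to a weight of $B'$ which involve just the $t_k$ are
the $u_1u_2u_3/(u_k u_l)$, and in these the exponent of $t_k$ is
$\le 0$.

\subsubsection{}

\begin{proposition} \label{prop:residue}
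  The series $\sZ(B|A)$ and $\sZ(A^\dagger|B^\dagger)$ have at most
  simple poles along $\sH$, and
  \[ \Res_\sH \sZ(B|A) = c \, Q^d \, \sZ(B'|A'), \qquad \Res_\sH \sZ(A^\dagger|B^\dagger) = c \, Q^d \, \sZ(A'^\dagger|B'^\dagger) \]
  for one and the same rational function $c$ on $\sH$.
\end{proposition}

\begin{proof}
  Write $E \coloneqq B - A$. Consider the cuboid
  \[ V_0 \coloneqq b \prod_{k=1}^3 \frac{1 - u_k}{1 - t_k}, \]
  which has $d$ boxes and outer corner
  $v_0 \coloneqq b \, u_1u_2u_3/\kappa$. The weights of $\sG$ which
  are trivial on $\sH$ are the powers of $h$. By
  \eqref{eq:A-dependence} and Lemma~\ref{lem:no-constant}, the only
  such terms in $\cT(E, V)$ are $+h$, present exactly when
  $v_0 \in V$, and $-h^{-1}$, present exactly when $\kappa v_0 \in V$.
  So the pole is at most simple, and only those $V$ containing $v_0$
  contribute to the residue.

  These $V$ are the sums $V_0 + V'$, where $V'$ runs over the
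  invariant finite-length quotients of
  \[ L \coloneqq \big((B - b) \otimes R\big) \oplus \big(b \otimes (x_1^{m_1}, x_2^{m_2}, x_3^{m_3})\big). \]
  In the decomposition \eqref{eq:cocycle}, the term $+h$ belongs to
  $\cT(E, V_0)$, while the term $-h^{-1}$, if present, belongs to
  $\cT(E - PV_0, V')$. On $\sH$ we have
  \[ E - PV_0 = B - A - b(1 - u_1)(1 - u_2)(1 - u_3) = B' - A'. \]
  Therefore
  \begin{equation} \label{eq:residue}
    \Res_\sH \sZ(B|A) = c \, Q^d \sum_{V'} \frac{Q^{|V'|}}{\hat\se(\cT(B' - A', V'))}, \qquad c \coloneqq \frac{1}{\hat\se\big(\cT(E, V_0)|_\sH - 1\big)}.
  \end{equation}
  Summands containing $-h^{-1}$ contribute zero to both sides, by the
  convention of \S\ref{sec:notation}.

  Now $L$ is the cokernel of an $\sH$-equivariant map
  $A' \otimes R \to B' \otimes R$. This map is zero on $A - a$, and on
  the three weights $a/u_k$ it is given by the Koszul relations among
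  $x_1^{m_1}, x_2^{m_2}, x_3^{m_3}$. Moreover $L$ is multiplicity-free
  for $\sH$. By Proposition~\ref{prop:specialization},
  \S\ref{sec:multiplicity-free} and \eqref{eq:point}, the sum in
  \eqref{eq:residue} equals $\sZ(B'|A')$. This proves the first
  formula.

  Apply the first formula to the generic pair
  $(A^\dagger, B^\dagger)$, with $\kappa/a$ and $\kappa/b$ in the
  roles of $b$ and $a$. The weight $h$ is unchanged, and $(B', A')$ is
  replaced by $(A'^\dagger, B'^\dagger)$. The cuboid is replaced by
  \[ \frac{\kappa}{a} \prod_{k=1}^3 \frac{1 - u_k}{1 - t_k} = h^{-1} V_0^\vee, \]
  which equals $V_0^\vee$ on $\sH$. By \eqref{eq:dual}, the constant
  $c$ is the same.
\end{proof}

\subsection{The induction}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:duality}.]
  Let $r = s+1$ and
  \[ \Delta(B|A) = \sum_{n \ge 0} Q^n \Delta_n(B|A) \coloneqq \sZ(B|A) - \sZ(A^\dagger|B^\dagger) \, \sZ(1|0). \]
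  We prove the following by induction on $n$, for all $s \ge 0$ at
  once:
  \begin{enumerate}[label=(\alph*)]
  \item $\Delta_n(B|A) = 0$;
  \item $\sZ_n(B|0)$ does not depend on $b_1, \ldots, b_r$.
  \end{enumerate}
  Both claims are trivial for $n = 0$. For $s = 0$ they follow from
  \eqref{eq:scaling} and $\sZ(0|B^\dagger) = 1$. So let $n, s \ge 1$,
  and assume both claims in all orders below $n$.

  \medskip\noindent{\it Step 1: $\Delta_n(B|zA)$ is independent of $z$.}
  By \eqref{eq:scaling},
  $\sZ((zA)^\dagger|B^\dagger) = \sZ(A^\dagger|zB^\dagger)$. So, by
  \eqref{eq:product}, the rational function $\Delta_n(B|zA)$ of $z$ is
  finite at $0$ and $\infty$, and can only have poles at $z = h^{-1}$
  for the weights $h$ of \S\ref{sec:residue-setup}. For each of them,
  Proposition~\ref{prop:residue} gives
  \[ \Res_\sH \Delta_n(B|A) = c \, \Delta_{n-d}(B'|A'), \]
  where the right hand side is zero if $d > n$. If $d \le n$, then
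  $\Delta_{n-d}(B'|A')$ is a non-resonant specialization of
  $\Delta_{n-d}$ for the generic pair of ranks $(s+3, s+2)$, which
  vanishes by induction because $d \ge 1$. Thus $\Delta_n(B|zA)$ has
  no poles on $\bP^1$, and is constant.

  \medskip\noindent{\it Step 2: proof of (b).}
  Evaluate this constant at $z = \infty$ and at $z = 0$ using
  \eqref{eq:limit-A}. For either sign, $\Delta_n(B|A)$ is the
  coefficient of $Q^n$ in
  \begin{equation} \label{eq:two-limits}
    \sZ(B|0; y^{\pm s} Q) - \sZ(A^\dagger|0; y^{\pm(s+1)} Q) \, \sZ(1|0; Q).
  \end{equation}
  The second term does not involve the $b_i$. Subtracting the two
  expressions shows that $(y^{sn} - y^{-sn}) \sZ_n(B|0)$ does not
  involve them either. This proves (b) in order $n$, for every $s$.

  \medskip\noindent{\it Step 3: proof of (a).}
  Work modulo $Q^{n+1}$. By (b), the series $\sZ(B|0; Q)$ depends only
  on the rank $r$; call it $\sZ^{(r)}(Q)$. The limit
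  \eqref{eq:limit-B} now says that
  \[ \sZ^{(s+1)}(Q) \equiv \sZ^{(s)}(yQ) \, \sZ^{(1)}(y^{-s} Q). \]
  Replacing $Q$ by $y^s Q$, we see that \eqref{eq:two-limits} with the
  upper sign vanishes modulo $Q^{n+1}$. Hence $\Delta_n(B|A) = 0$.

  This completes the induction, and with it the proofs of
  Theorems~\ref{thm:duality} and \ref{thm:dt-pt}.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}

\begin{small}
\begin{thebibliography}{MNOP06}

\bibitem[AKL26]{AKL26} N.~Arbesfeld, M.~Kool and T.~Laarakker.
  Vafa--Witten invariants from wall-crossing for framed sheaves.
  arXiv:2602.07898.

\bibitem[BKLT26]{BKLT26} A.~Bojko, N.~Kuhn, H.~Liu and F.~Thimm.
  Wall-crossing for equivariant DT4 invariants. arXiv:2608.23515.

\bibitem[BR21]{BR21} S.~V. Beentjes and A.~T. Ricolfi. Virtual counts
  on Quot schemes and the higher rank local DT/PT correspondence.
  {\it Math. Res. Lett.} 28, 2021.

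\bibitem[FMR21]{FMR21} N.~Fasola, S.~Monavari and A.~T. Ricolfi.
  Higher rank K-theoretic Donaldson--Thomas theory of points. {\it
    Forum Math. Sigma} 9, 2021.

\bibitem[GK17]{GK17} A.~Gholampour and M.~Kool. Rank 2 wall-crossing
  and the Serre correspondence. {\it Selecta Math.} 23, 2017.

\bibitem[JWY21]{JWY21} H.~Jenne, G.~Webb and B.~Young. Double-dimer
  condensation and the PT-DT correspondence. arXiv:2109.11773.

\bibitem[Kaj04]{Kaj04} Y.~Kajihara. Euler transformation formula for
  multiple basic hypergeometric series of type $A$ and some
  applications. {\it Adv. Math.} 187, 2004.

\bibitem[KLT23]{KLT23} N.~Kuhn, H.~Liu and F.~Thimm. The $3$-fold
  K-theoretic DT/PT vertex correspondence holds. arXiv:2311.15697.

\bibitem[KLT25]{KLT25} N.~Kuhn, H.~Liu and F.~Thimm. Wall-crossing for
  invariants of equivariant 3CY categories. arXiv:2512.23012.

\bibitem[KN25]{KN25} T.~Kimura and G.~Noshita. Gauge origami and
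  quiver W-algebras IV: Pandharipande--Thomas $qq$-characters.
  arXiv:2508.12125.

\bibitem[MNOP06]{MNOP06} D.~Maulik, N.~Nekrasov, A.~Okounkov and
  R.~Pandharipande. Gromov--Witten theory and Donaldson--Thomas
  theory, I. {\it Compos. Math.} 142, 2006.

\bibitem[Mon26]{Mon26} S.~Monavari. The refined local
  Donaldson--Thomas theory of curves. {\it Geom. Topol.} 30, 2026.

\bibitem[NO16]{NO16} N.~Nekrasov and A.~Okounkov. Membranes and
  sheaves. {\it Algebr. Geom.} 3, 2016.

\bibitem[OS24]{OS24} R.~Ohkawa and J.~Shiraishi. K-theoretic
  wall-crossing formulas and multiple basic hypergeometric series.
  arXiv:2402.04571.

\bibitem[Pog09]{Pog09} R.~Poghossian. Recursion relations in CFT and
  $\mathcal{N}=2$ SYM theory. {\it JHEP} 12, 038, 2009.

\bibitem[PT09]{PT09} R.~Pandharipande and R.~P. Thomas. The 3-fold
  vertex via stable pairs. {\it Geom. Topol.} 13, 2009.

\bibitem[Tho92]{Tho92} R.~W. Thomason. Une formule de Lefschetz en
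  K-th\'eorie \'equivariante alg\'ebrique. {\it Duke Math. J.} 68,
  1992.

\bibitem[Tho22]{Tho22} R.~P. Thomas. A K-theoretic Fulton class. In
  {\it Facets of Algebraic Geometry, Vol. II}. Cambridge University
  Press, 2022.

\bibitem[Zam84]{Zam84} Al.~B. Zamolodchikov. Conformal symmetry in two
  dimensions: an explicit recurrence formula for the conformal partial
  wave amplitude. {\it Comm. Math. Phys.} 96, 1984.

\end{thebibliography}
\end{small}

\end{document}
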